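# On the Banach–Mazur Distance between $C(\alpha)$ and $C(\beta)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha,\beta$ be infinite countable ordinals with $\alpha^n\le\beta<\alpha^{n+1}$. It is proved that the Banach–Mazur distance between $C(\alpha)$ and $C(\beta)$ lies between $n+\sqrt{n^2-1}$ and $n+1+\sqrt{n(n+4)}$, and that both bounds are attained for every $n$. This gives the best possible answer to the request for two-sided estimates made by Bessaga and Pełczyński in 1960. The exact distance between $C(\alpha)$ and $C(\alpha^n)$ is found for all $\alpha$ and $n$. Exact values are also obtained for a large class of other pairs, and it is shown that the restriction defining this class cannot be removed.

## 1. Introduction

All compact spaces below are countable and Hausdorff, and all scalars are real. For isomorphic Banach spaces $E$ and $F$, let $d(E,F)$ be the infimum of $\|T\|\,\|T^{-1}\|$ over the isomorphisms $T$ of $E$ onto $F$. For a countable ordinal $\alpha$, write $C(\alpha)$ for $C([1,\alpha])$.

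Bessaga and Pełczyński [BP] proved that if $\omega\le\alpha\le\beta<\omega_1$, then $C(\alpha)$ and $C(\beta)$ are isomorphic exactly when $\beta<\alpha^\omega$. Their proof gives $n\le d(C(\alpha),C(\beta))\le 4^{n+3}$ when
$$\alpha^n\le\beta<\alpha^{n+1}.\tag{1}$$
They asked for a lower and an upper bound, depending only on $n$, whose ratio stays bounded. They also asked for the exact values.

Most of what is known concerns $\alpha=\omega$. To describe it, put
$$G(n)=n+\sqrt{n^2-1},\qquad A(n)=n+\sqrt{(n-1)(n+3)} .$$
For $n\ge2$ these are, respectively, the unique solutions $t>1$ of
$$\frac1t+\frac{2(n-1)}{t-1}=1\qquad\text{and}\qquad \frac2{t+1}+\frac{2(n-1)}{t-1}=1,\tag{2}$$
and $2n-1<G(n)<2n<A(n)<2n+1$.

Gordon [G] showed that $d(C(\omega),C(\omega2))=3$. Candido and Galego [CG] estimated the distance from $C(\omega)$ to each $C(\beta)$ isomorphic to it, with an error less than $2$. Malec and Piasecki [MP] proved that $d(C(\omega),C(\omega^n))=A(n)$; a shorter proof is in [KP]. Very recently Gergont and Piasecki [GP] computed all the remaining distances from $C(\omega)$. Beyond this case, Cúth, Havelka, Rondoš and Sarı [CHRS] showed that $d(C(\alpha),C(\alpha^n))=A(n)$ when $\alpha=\omega^{\omega^\gamma}$. Estimates for other pairs appear in [R], [RS] and [CHRS].

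Our first result gives the optimal bounds under (1), with no restriction on $\alpha$.

**Theorem 1.1.** *Let $\alpha,\beta$ be infinite countable ordinals satisfying (1), where $1\le n<\omega$. Then*
$$G(n)\le d(C(\alpha),C(\beta))\le A(n+1).$$
*For every $n$, each of the two bounds is attained by some such pair.*

The exact values depend on the Cantor–Bendixson derived sets $X^{(\theta)}$.

**Definition 1.** The *rank* $\operatorname{rk}X$ of a non-empty compact space $X$ is the largest ordinal $a$ with $X^{(a)}\neq\emptyset$. The finite set $X^{(a)}$ is denoted by $\operatorname{top}X$. If it has $p$ points, $X$ is of *type* $(a,p)$. An ordinal is a *monomial* if it has the form $\omega^\gamma m$ with $1\le m<\omega$.

By the theorem of Mazurkiewicz and Sierpiński [MS], spaces of the same type are homeomorphic. If the Cantor normal form of $\alpha\ge\omega$ begins with $\omega^ap$, then $[1,\alpha]$ has type $(a,p)$ and $[1,\alpha^n]$ has type $(an,p)$.

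**Theorem 1.2.** *Let $\alpha$ be an infinite countable ordinal, let $a=\operatorname{rk}[1,\alpha]$, and let $1\le n<\omega$. Then*
$$d(C(\alpha),C(\alpha^n))=\begin{cases}A(n)&\text{if $a$ is a monomial,}\\ G(n)&\text{otherwise.}\end{cases}$$

Both theorems follow from a result on arbitrary pairs of different ranks. Let $L$ have type $(a,p)$ and $K$ type $(b,q)$, where $1\le a<b$. By [BP], $C(K)$ and $C(L)$ are isomorphic exactly when $b<a\omega$. In that case there is a unique representation
$$b=a(k-1)+r,\qquad 2\le k<\omega,\quad 0<r\le a.\tag{3}$$

**Definition 2.** The remainder $r$ in (3) is *long* if $\eta\cdot2<a$ for every ordinal $\eta$ with $\eta+r\le a$.

If $r\cdot2>a$, and in particular if $r=a$, then $r$ is long. Indeed, $\eta+r\le a$ then forces $\eta<r$, so $\eta+\eta<\eta+r\le a$. For finite $a$, "long" just means $r>a/2$. For $a=\omega^\gamma$, every remainder is long.

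**Theorem 1.3.** *Let $K,L$ be as in (3), and put $d=d(C(K),C(L))$.*

(a) *$d\ge 2k-1$. If $r$ is long, then $d\ge G(k)$.*

(b) *If $r=a$, $a$ is a monomial and $q\ge p$, then $d\ge A(k)$. Equality holds if $q=p$.*

(c) *$d\le G(k)$ in each of the following cases: $r<a$; $q<p$; $q=p$ and $a$ is not a monomial.*

(d) *In all cases $d\le G(k+1)$.*

Thus the distance is determined whenever $r$ is long, unless $r=a$ and $q>p$. For example,
$$d(C(\omega^2),C(\omega^4))=2+\sqrt5,\qquad d(C(\omega^3),C(\omega^5))=d(C(\omega^\omega),C(\omega^{\omega+1}))=2+\sqrt3 .$$

*Remark.* Parts (a) and (c) also give $d(C(\omega2),C(\omega^2))=2+\sqrt3<A(2)$. So the hypothesis $q\ge p$ in (b) cannot be omitted. Some such hypothesis is also needed in a corollary in Section 4 of [KP], where the bound $A(k)$ is asserted for all $L$ of rank one.

The hypothesis that $r$ is long is not an artifact of the proof.

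**Proposition 1.4.** *In the setting of (3), suppose there is an ordinal $\eta$ with $a\le\eta\cdot2$ such that either $\eta+r<a$, or $\eta+r=a$ and $q<p$. Then $d(C(K),C(L))<G(k)$.*

In particular, when $q<p$ the distance equals $G(k)$ if and only if $r$ is long. For finite ranks and $p=q=1$ we obtain the following.

**Corollary 1.5.** *Let $1\le m<n<\omega$, $k=\lceil n/m\rceil$, $r=n-(k-1)m$ and $d=d(C(\omega^m),C(\omega^n))$. Then $d=A(k)$ if $r=m$, and $d=G(k)$ if $m/2<r<m$. If $r\le m/2$, then $2k-1\le d\le G(k)$, and the last inequality is strict when $r<\lfloor m/2\rfloor$.*

We do not determine the exact distance when $r$ is not long; there our bounds differ by less than $1$. Nor do we determine it when $r=a$ and $q>p$, or when the ranks are equal. For $L=[1,\omega]$ these last two cases are settled in [GP].

Several ingredients come from earlier work. The operator in Lemma 2.2 is a transfinite version of one in [GP], and that in Lemma 2.3 is essentially from [CG] and [CHRS]. Testing an isomorphism on combinations of characteristic functions of nested sets, and using the function $T^{-1}1$, are methods of [G], [CG], [MP] and [KP]. Lowering ranks by transfinite induction goes back to [BP]; see also [RS]. What is new in the lower estimates is the simultaneous control of several sets of different ranks (Lemmas 2.4 and 2.6), and the choice of interlaced test functions which this permits.

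## Section 2.

We treat the upper estimates first. Disjoint unions are denoted by $\sqcup$, and $Z^+$ is the one-point compactification of $Z$. For $s\ge1$, put $\Omega_s=[1,\omega^s]$ and $\Omega_s^\circ=[1,\omega^s)$. Two facts will be used without comment.

- If a compact space is the union of two closed sets of different ranks, it has the type of the one of larger rank.
- If $Z$ is a countable topological sum of spaces $\Omega^\circ_{s_i}$, and the $s_i$ have a largest element $s$, then $Z^+$ has type $(s,1)$.

Let $X$ be compact and let $I(X)$ be its set of isolated points. Define $X*\Omega_s$ to be the quotient of $X\times\Omega_s$ in which $\{x\}\times\Omega_s$ is collapsed to a point for each non-isolated $x$. This is a compact Hausdorff space. Identify $X$ with the image of $X\times\{\omega^s\}$. The rest of the space is the *layer* $I(X)\times\Omega_s^\circ$, and we say that $(x,u)$ is *attached* to $x$.

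Since $I(X)$ is dense in $X$, we have $(X*\Omega_s)^{(s)}=X$. Moreover, the formulas
$$f=F|X,\qquad g(x,u)=F(x,u)-F(x)$$
define a linear bijection $F\mapsto(f,g)$ from $C(X*\Omega_s)$ onto $C(X)\times C_0(I(X)\times\Omega^\circ_s)$. Iterating gives the next lemma.

**Lemma 2.1.** *Let $M$ have type $(r,q)$, where $r\ge0$. Let $X$ be obtained from $M$ by $j\ge1$ applications of $*\,\Omega_s$, and let $Z$ be the topological sum of the $j$ layers. Then $X$ has type $(sj+r,q)$. There is a linear bijection $F\mapsto(f,g)$ from $C(X)$ onto $C(M)\times C_0(Z)$, with $f=F|M$, such that:*

(i) *each value of $g$ is a difference of two values of $F$;*

(ii) *each value of $F$ is the sum of a value of $f$ and at most $j$ values of $g$.*

**Lemma 2.2.** *With this notation, $d\big(C(X\sqcup\Omega_s),C(M\sqcup\Omega_s)\big)\le G(j+1)$.*

*Proof.* Both $Z^+$ and $(Z\sqcup Z)^+$ are homeomorphic to $\Omega_s$. Put $t=G(j+1)$ and $c=(t-1)/2$. For $F\in C(X)$ and $h\in C(Z^+)$, let
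$$S(F,h)=(tf,\ h+cg,\ h-cg).$$
The last two entries agree at infinity, so together they form a function on $(Z\sqcup Z)^+$. Thus $S$ is a bijection from $C(X\sqcup Z^+)$ onto $C(M\sqcup(Z\sqcup Z)^+)$.

By (i), $\|S\|\le\max(t,1+2c)=t$. If $\|S(F,h)\|\le1$, then $\|h\|\le1$, $\|g\|\le1/c$ and $\|f\|\le1/t$. By (ii) and (2), $\|F\|\le 1/t+j/c=1$. ∎

**Lemma 2.3.** *$d(C(\Omega_{ak}),C(\Omega_a))\le A(k)$ for all $a\ge1$ and $k\ge2$.*

*Proof.* Apply Lemma 2.1 with $M=\Omega_a$, $s=a$ and $j=k-1$. Put $t=A(k)$, $c_1=(t+1)/2$ and $c=(t-1)/2$. Define $SF$ on $(\Omega_a^\circ\sqcup Z)^+\cong\Omega_a$ by
$$SF=f(\omega^a)+c_1\big(f-f(\omega^a)\big)\ \text{ on }\Omega_a^\circ,\qquad SF=f(\omega^a)+cg\ \text{ on }Z,$$
with value $f(\omega^a)$ at infinity. Then $S$ is a bijection and $\|S\|\le\max(2c_1-1,1+2c)=t$. By (2), $1/c_1+(k-1)/c=1$. So (ii) shows that every value of $F$ is a convex combination of values of $SF$. Hence $\|S^{-1}\|\le1$. ∎

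*Proof of the upper estimates in Theorem 1.3.* Adding the same compact space as a summand to two compact spaces does not increase the distance between their function spaces. Also, $K$ is unchanged up to homeomorphism when finitely many copies of $\Omega_s$, $s\le a$, are added to it.

For (c), apply Lemma 2.2 with $M$ of type $(r,q)$ and $j=k-1$. There are three cases.

- If $r<a$, take $s=a$ and add $p-1$ copies of $\Omega_a$ to both spaces.
- If $r=a$ and $q<p$, take $s=a$ and add $p-q-1$ copies.
- If $r=a$, $q=p$ and $a$ is not a monomial, let $s$ be the leading term of the Cantor normal form of $a$, and add nothing. Here $s<a$ and $s(k-1)+a=ak$.

In each case the resulting spaces have types $(b,q)$ and $(a,p)$.

For (d) we may assume $r=a$. Take $M$ to have $q$ points, $s=a$ and $j=k$, and add $p-1$ copies of $\Omega_a$. The upper estimate in (b) follows by taking $p$ copies of the operator in Lemma 2.3. ∎

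Lemma 2.2 also applies to spaces of equal rank. Take $M$ with $q-p$ points, $s=a$ and $j=1$, and add $p-1$ copies of $\Omega_a$. This gives
$$d(C(\omega^ap),C(\omega^aq))\le G(2)\qquad(q>p).\tag{4}$$

We pass to the lower estimates. Fix an isomorphism $T$ of $C(K)$ onto $C(L)$ with $\|T^{-1}\|=1$, and put $D=\|T\|$. For $y\in L$, let $\mu_y=T^*\delta_y$. Let $H=T^{-1}1$. Then
$$\|H\|\le1,\qquad \mu_y(H)=1,\qquad 1\le\|\mu_y\|\le D\qquad(y\in L).$$
Fix $0<\varepsilon<1$. The constants implicit in $O(\varepsilon)$ will depend only on $D$ and $k$.

A *chain* is a family $(U_\theta)_{\theta\in\Theta}$ of non-empty clopen subsets of $K$ with the following properties: $\Theta$ is a finite set of ordinals with largest element $b$; $\operatorname{rk}U_\theta=\theta$; and $U_\theta\subset U_{\theta'}$ whenever $\theta<\theta'$. The chain *ends at* $\min\Theta$. An *extension* is a chain obtained by adding sets with smaller indices. Write
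$$\chi_\theta=\chi_{U_\theta},\qquad \varphi_\theta(y)=|\mu_y(U_\theta)|=|T\chi_\theta(y)|.$$
Each $\varphi_\theta$ is continuous on $L$. We say that $y$ is *small at* $\theta$ if $\varphi_\theta(y)<\varepsilon$. It is *small in* an interval of ordinals if it is small at some member of $\Theta$ in that interval.

**Lemma 2.4.** *Suppose a chain ends at $\lambda_0$. Let $(W_i,\lambda_i)$, $1\le i\le l$, be pairs in which $W_i\subset L$ is closed and non-empty and $\lambda_i+\operatorname{rk}W_i<\lambda_0$. Then there is an extension which contains every index $\lambda_i$, ends at $\min_{i\ge1}\lambda_i$, and in which each $y\in W_i$ is small in $[\lambda_i,\lambda_i+\operatorname{rk}W_i]$.*

*Proof.* Add the pairs $(\{y_0\},\lambda_i)$, for any fixed $y_0\in L$. The last assertion for these pairs implies that all the $\lambda_i$ are indices. So it suffices to obtain the last assertion using only new indices $\ge\min_{i\ge1}\lambda_i$.

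Call $\lambda_i+\operatorname{rk}W_i$ the level of the $i$-th pair. We use induction on the largest level $\theta$.

Since $\theta<\lambda_0$, the set $U_{\lambda_0}^{(\theta)}$ has infinitely many isolated points. Hence $U_{\lambda_0}$ contains arbitrarily many disjoint clopen sets of rank $\theta$. The set $\bigcup_i\operatorname{top}W_i$ is finite. So one of these clopen sets, which we take as $U_\theta$, satisfies $|\mu_y|(U_\theta)<\varepsilon$ for all $y\in\bigcup_i\operatorname{top}W_i$.

For each pair of level $\theta$, replace $W_i$ by $W_i\cap\{\varphi_\theta\ge\varepsilon\}$, and discard the pair if this set is empty. The points removed are small at $\theta$. The new set is closed and misses $\operatorname{top}W_i$, so its rank is smaller. All remaining levels are now less than $\theta$, and the induction hypothesis applies. ∎

A sequence of indices $\theta_1\ge\dots\ge\theta_l$ is *separated for $y$* if $y$ is small at some index $z\ge\theta_1$, and is small in $[\theta_{i+1},\theta_i]$ for each $i<l$. We call $z$ an *initial index*.

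**Lemma 2.5.** *Let $\theta_1\ge\dots\ge\theta_l$ be separated for $y$, with initial index $z$. Let $h\in C(K)$ have norm at most $1$ and oscillation at most $\varepsilon$ on $U_z$. Then*
$$|\mu_y(h)|+2\sum_{i=1}^l\varphi_{\theta_i}(y)\le D+(D+2l+1)\varepsilon .$$

*Proof.* Put $V_0=U_z$ and $V_l=\emptyset$. For $0<i<l$, let $V_i=U_{z_i}$, where $y$ is small at $z_i\in[\theta_{i+1},\theta_i]$. Then $V_{i-1}\supset U_{\theta_i}\supset V_i$, so
$$|\mu_y|(V_{i-1}\setminus V_i)\ge|\mu_y(V_{i-1}\setminus U_{\theta_i})|+|\mu_y(U_{\theta_i}\setminus V_i)|\ge2\varphi_{\theta_i}(y)-2\varepsilon .$$
Summing gives $|\mu_y|(U_z)\ge2\sum_i\varphi_{\theta_i}(y)-2l\varepsilon$.

On the other hand, for any non-empty clopen set $U$ on which $h$ has oscillation at most $\varepsilon$,
$$|\mu_y(h)|\le|\mu_y|(K\setminus U)+|\mu_y(U)|+D\varepsilon.\tag{5}$$
Take $U=U_z$ and combine the two estimates. ∎

From now on let $\kappa=a(k-1)$, so that $b=\kappa+r$. Our chains are built in two stages. The first stage stops at $\kappa$ and produces an ordinal $\eta$. The indices required in the second stage may then depend on $\eta$.

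**Lemma 2.6.** *Let $U\subset K$ be clopen of rank $b$. Let $a_1<r$, and let $W\subset L$ be closed and either empty or of rank at most $a_1$. There are a chain with $U_b=U$ ending at $\kappa$, a closed set $Y\subset L\setminus W$, and an ordinal $\eta$ with $\eta+r\le a$, such that every $y\notin Y$ is small in $[\kappa,b]$.*

*Moreover, for every finite set $\Lambda$ of ordinals less than $\kappa$, this chain has an extension whose indices include $\Lambda$ and which satisfies, for all $\lambda\in\Lambda$:*

(i) *if $\lambda+a\le\kappa$, every $y\in L$ is small in $[\lambda,\lambda+a]$;*

(ii) *if $\lambda+\eta<\kappa$, every $y\in Y$ is small in $[\lambda,\lambda+\eta]$;*

(iii) *if $\lambda+a_1<\kappa$, every $y\in W$ is small in $[\lambda,\lambda+a_1]$.*

*Proof.* Pairs whose set is empty are to be omitted throughout.

Let $\eta_0$ be the least ordinal with $\eta_0+r>a$. Then $1\le\eta_0\le a$. Write $a=\eta_0+s$. Then $s<r$, and $L^{(\eta_0)}$ has rank $s$. Apply Lemma 2.4 to the chain consisting of $U$ alone and to the pairs
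$$(L^{(\eta_0)},\kappa),\qquad(W,\kappa),\qquad(\operatorname{top}L,\kappa).$$

Let $Y$ be the set of points which are not small at any index of the resulting chain. It is closed and misses both $W$ and $L^{(\eta_0)}$. Let $\eta=\operatorname{rk}Y$, or $\eta=0$ if $Y$ is empty. Then $\eta<\eta_0$, so $\eta+r\le a$.

The closed set $L'=\{\varphi_\kappa\ge\varepsilon\}$ misses $\operatorname{top}L$, so it is empty or has rank less than $a$. Apply Lemma 2.4 again, using for each $\lambda\in\Lambda$ the pair $(\{y_0\},\lambda)$ together with:

- $(L,\lambda)$, if $\lambda+a<\kappa$;
- $(L',\lambda)$, if $\lambda+a=\kappa$;
- $(Y,\lambda)$, if $\lambda+\eta<\kappa$;
- $(W,\lambda)$, if $\lambda+a_1<\kappa$.

Points outside $L'$ are already small at $\kappa$, so (i)–(iii) follow. ∎

We also need one fact of ordinal arithmetic.

**Lemma 2.7.** *If $\eta\cdot2<a$, there are ordinals $\theta_i$, $i<\omega$, such that*
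$$ai+\eta\le\theta_i,\qquad \theta_i+\eta<a(i+1),\qquad \theta_i+a\le\theta_{i+1}.\tag{6}$$

*Proof.* Write $a=\omega^\gamma m+a'$ with $1\le m<\omega$ and $a'<\omega^\gamma$. If $\eta<\omega^\gamma$, then $\eta+a=a$, and $\theta_i=ai+\eta$ works.

Otherwise write $\eta=\omega^\gamma l+\eta'$ with $1\le l<\omega$ and $\eta'<\omega^\gamma$. Put $\theta_i=\omega^\gamma(mi+l)+\max(a',\eta')$. Then
$$ai+\eta=\omega^\gamma(mi+l)+\eta',\qquad\theta_i+\eta=ai+\eta\cdot2,\qquad\theta_i+a=\omega^\gamma(m(i+1)+l)+a',$$
and (6) follows. ∎

*Proof of Theorem 1.3(a).* Let $U$ be a clopen neighborhood of a point of $\operatorname{top}K$ on which $H$ has oscillation at most $\varepsilon$. Apply Lemma 2.6 with $W=\emptyset$. In any extension, Lemma 2.5 with $h=H$ gives
$$\sum_i\varphi_{\lambda_i}(y)\le\frac{D-1}2+O(\varepsilon)\tag{7}$$
whenever $(\lambda_i)$ is separated for $y$ and has length at most $k$.

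First take $\Lambda=\{ai:0\le i\le k-2\}$. By (i), the sequence $a(k-2),\dots,a,0$ is separated for every $y\in L$. The function $f=\sum_{i=0}^{k-2}\chi_{ai}$ has norm $k-1$. Hence
$$k-1\le\|Tf\|\le\frac{D-1}2+O(\varepsilon).$$
Letting $\varepsilon\to0$ gives $D\ge2k-1$. In particular, $D\ge3$.

Now suppose that $r$ is long, so $\eta\cdot2<a$. Take $\theta_i$ from Lemma 2.7, and use instead $\Lambda=\{ai,\theta_i:0\le i\le k-2\}$. Put
$$f=\frac1D\,\chi_\kappa+\frac1{D-1}\sum_{i=0}^{k-2}(\chi_{ai}+\chi_{\theta_i}).$$
We claim that $|Tf(y)|\le1+O(\varepsilon)$ for all $y\in L$.

Let $y\notin Y$. Then $y$ is small in $[\kappa,b]$. By (i) and (6), both sequences
$$\kappa,\ a(k-2),\dots,a,\ 0\qquad\text{and}\qquad\theta_{k-2},\dots,\theta_0$$
are separated for $y$. Since $1/D\le1/(D-1)$, two applications of (7) prove the claim.

Let $y\in Y$. By (ii) and (6), the interlaced sequence
$$\theta_{k-2},\ a(k-2),\ \dots,\ \theta_1,\ a,\ \theta_0,\ 0$$
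is separated for $y$, with an initial index $z\le\theta_{k-2}+\eta<\kappa$. The function $\chi_\kappa$ is constant on $U_z$. Lemma 2.5 with $h=\chi_\kappa$ therefore gives
$$\varphi_\kappa(y)+2\sum_{i=0}^{k-2}\big(\varphi_{ai}(y)+\varphi_{\theta_i}(y)\big)\le D+O(\varepsilon).$$
Since $1/(D-1)\le2/D$, the claim follows in this case too.

The sets of the chain are nested and non-empty, so $\|f\|$ is the sum of the coefficients of $f$. As $\|f\|\le\|Tf\|$, letting $\varepsilon\to0$ yields
$$\frac1D+\frac{2(k-1)}{D-1}\le1.$$
By (2), $D\ge G(k)$. ∎

*Proof of the lower estimate in Theorem 1.3(b).* Here $a=r=\omega^\gamma m$ and $q\ge p$. We already know that $D\ge3$. Put
$$Q=\min\{\|\mu_v\|:v\in\operatorname{top}L\},$$
so that $1\le Q\le D$. Let the minimum be attained at $v_0$.

For each of the $p-1$ points $v\in\operatorname{top}L\setminus\{v_0\}$, at most one $x\in K$ satisfies $2|\mu_v(\{x\})|>\|\mu_v\|$. Since $q>p-1$, there is $x_0\in\operatorname{top}K$ with
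$$2|\mu_v(\{x_0\})|-\|\mu_v\|\le Q\qquad\text{for all }v\in\operatorname{top}L.\tag{8}$$
For $v=v_0$, this inequality is automatic.

For each $v\in\operatorname{top}L$, choose $h_v$ in the unit ball of $C(K)$ with $\mu_v(h_v)>\|\mu_v\|-\varepsilon$. Choose a clopen neighborhood $U$ of $x_0$ on which $H$ and all the $h_v$ have oscillation at most $\varepsilon$, and such that $|\mu_v|(U\setminus\{x_0\})<\varepsilon$ for all these $v$.

Let $V$ be the set of $y\in L$ such that, for some $v\in\operatorname{top}L$,
$$\mu_y(h_v)>\|\mu_v\|-\varepsilon\qquad\text{and}\qquad|\mu_y(U)|<|\mu_v(\{x_0\})|+\varepsilon.\tag{9}$$
This is an open set containing $\operatorname{top}L$. Hence $W=L\setminus V$ is empty or has rank at most some $a_1<a$.

Consider any chain with $U_b=U$. Estimate (7) holds as before. For $y\in V$ there are two further estimates. First, Lemma 2.5 with $h=h_v$ gives
$$\sum_i\varphi_{\lambda_i}(y)\le\frac{D-Q}2+O(\varepsilon)\tag{10}$$
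whenever $(\lambda_i)$ is separated for $y$ and has length at most $k$. Second, for every index $\theta$,
$$\varphi_\theta(y)\le\frac{D+Q}2+O(\varepsilon).\tag{11}$$
To see (11), note that $|\mu_y|(U)\ge2\varphi_\theta(y)-|\mu_y(U)|$. Combining this with (5) for $h=h_v$, and then with (9), we get
$$2\varphi_\theta(y)\le D-\|\mu_v\|+2|\mu_v(\{x_0\})|+O(\varepsilon).$$
Now apply (8).

Apply Lemma 2.6 to $U$ and $W$. Then $Y\subset V$. Also $\eta+a\le a$, so $\eta<\omega^\gamma$. Fix an integer $N\ge1/\varepsilon$, and define
$$\lambda_{ij}=ai+\eta j\quad(0\le i\le k-2),\qquad\theta_j=a(k-2)+\eta N+a_1+\eta j\qquad(0\le j\le N).$$
Since $\eta N<\omega^\gamma$ and $a_1<\omega^\gamma m$, we have $\eta N+a_1+\eta N<a$. Consequently
$$\theta_N<\kappa,\qquad\lambda_{ij}+a=a(i+1),\qquad\lambda_{k-2,j}+a_1\le\theta_j.\tag{12}$$
Extend the chain, taking $\Lambda$ to be the set of all the $\lambda_{ij}$ and $\theta_j$.

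Define the weights
$$e=\frac2{D-1},\qquad w=\frac2{D+Q},\qquad w'=\frac2{D+1}-w\ge0.$$
They satisfy
$$w+w'\le e,\qquad(e+w')\frac{D-Q}2=1-\frac{Q-1}{D-1}+\frac{(Q-1)(D-Q)}{(D+1)(D+Q)}\le1.\tag{13}$$
Put
$$f_j=w\chi_\kappa+w'\chi_{\theta_j}+e\sum_{i=0}^{k-2}\chi_{\lambda_{ij}},\qquad f=\frac1N\sum_{j=0}^{N-1}f_j.$$
Again we claim that $|Tf(y)|\le1+O(\varepsilon)$ for all $y$. Observe first that if $y\notin Y$, then (i) and (12) show that for each $j$ the sequence
$$\kappa,\ \lambda_{k-2,j},\dots,\lambda_{0j}\tag{14}$$
is separated for $y$.

*Case 1: $y\in V\setminus Y$.* The one-term sequence $\theta_j$ is also separated for $y$. Apply (10) to it and to (14). By (13),
$$|Tf_j(y)|\le(e+w')\frac{D-Q}2+O(\varepsilon)\le1+O(\varepsilon).$$

*Case 2: $y\in W$.* Then $y\notin Y$. By (iii) and (12), the sequence (14) remains separated when $\kappa$ is replaced by $\theta_j$. So (7) gives
$$\max\big(\varphi_\kappa(y),\varphi_{\theta_j}(y)\big)+\sum_i\varphi_{\lambda_{ij}}(y)\le\frac{D-1}2+O(\varepsilon).$$
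Since $w+w'\le e$, we obtain $|Tf_j(y)|\le1+O(\varepsilon)$.

*Case 3: $y\in Y$.* By (11), $w\varphi_\kappa(y)\le1+O(\varepsilon)$. List the other $kN$ indices occurring in $f$ as
$$\lambda_{00},\dots,\lambda_{0,N-1},\ \dots,\ \lambda_{k-2,0},\dots,\lambda_{k-2,N-1},\ \theta_0,\dots,\theta_{N-1}.$$
Each term $\lambda$ is followed by a term at least $\lambda+\eta$, and $\theta_{N-1}+\eta=\theta_N<\kappa$. By (ii), the reversed list is separated for $y$. Lemma 2.5 with $h=0$ bounds the sum of the corresponding numbers $\varphi_\lambda(y)$ by $D/2+O(N\varepsilon)$. Each term has coefficient at most $e/N$ in $f$. Their total contribution is thus $O(1/N)+O(\varepsilon)=O(\varepsilon)$.

This proves the claim. Since $\|f\|=w+w'+(k-1)e$, letting $\varepsilon\to0$ gives
$$\frac2{D+1}+\frac{2(k-1)}{D-1}\le1.$$
By (2), $D\ge A(k)$. This completes the proof of Theorem 1.3. ∎

*Proof of Theorem 1.2.* The case $n=1$ is trivial. For $n\ge2$ we have $k=n$, $r=a$ and $q=p$. If $a$ is a monomial, use Theorem 1.3(b). Otherwise use (a) and (c), since $r=a$ is long. ∎

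*Proof of Theorem 1.1.* Let $[1,\alpha]$ and $[1,\beta]$ have types $(a,p)$ and $(b,q)$. By (1),
$$(an,p)\le(b,q)\le(a(n+1),p)$$
in the lexicographic order.

Suppose $b=an$. If $n=1$, the distance lies between $1=G(1)$ and $G(2)<A(2)$, by (4). If $n\ge2$, then $k=n$ and $r=a$. Theorem 1.3(a) and (d) place the distance between $G(n)$ and $G(n+1)<A(n+1)$.

Suppose $b>an$. Then $k=n+1$, so the distance is at least $2n+1>G(n)$. If $r=a$, then $q\le p$. So either (c) or the equality case of (b) applies, and the distance is at most $A(n+1)$.

By Theorem 1.2, the lower bound is attained for $\alpha=\omega^{\omega+1}$ and $\beta=\alpha^n$. The upper bound is attained for $\alpha=\omega+1$ and $\beta=\omega^{n+1}$. This pair satisfies (1), and $[1,\omega+1]$ is homeomorphic to $[1,\omega]$. ∎

It remains to construct the isomorphism in Proposition 1.4. We perturb the operator of Lemma 2.2. The first layer is split in two, and a small part of each half is recovered from the component which previously carried only $f$.

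*Proof of Proposition 1.4.* Since $\eta<a\le\eta\cdot2$, we may write $a=\eta+\eta_1$ with $1\le\eta_1\le\eta$. Let $M$ have type $(r,q)$. Put $X_1=M*\Omega_{\eta_1}$ and $X_2=X_1*\Omega_\eta$, with layers $Z_1$ and $Z_2$. Obtain $X$ from $X_2$ by $k-2$ applications of $*\,\Omega_a$, and let $Z'$ be the sum of these last layers, possibly empty. Then $X$ has type $(b,q)$.

In what follows, $x\in I(M)$, $u\in Z_1$ is attached to $x$, and $v\in Z_2$ is attached to $u$, the last being possible when $u$ is isolated. The part of the topological sum $Z_1\sqcup Z_2$ lying over a given $x$ is homeomorphic to $\Omega_\eta^\circ$. We may therefore regard the layer of $J=M*\Omega_\eta$ as a second copy of $Z_1\sqcup Z_2$. In this copy the points $\tilde u$ and $\tilde v$ corresponding to $u$ and $v$ are both attached directly to $x$.

Glue $X$ and $J$ along $M$ to form $K_0$. Since $\operatorname{rk}J=\eta+r\le a$, the space $K_0$ has type $(b,q)$. A function $F\in C(K_0)$ has free coordinates
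$$f\in C(M),\qquad g_i,z_i\in C_0(Z_i)\ \ (i=1,2),\qquad g'\in C_0(Z').$$
Here $f,g_1,g_2,g'$ describe $F|X$ as before, while $z_1(u)=F(\tilde u)-F(x)$ and $z_2(v)=F(\tilde v)-F(x)$.

Let $E=(X_2\setminus M)\sqcup Z'$, where $X_2\setminus M$ has the topology inherited from $X_2$. This is a sum of copies of $\Omega_a^\circ$. A function $e\in C_0(E)$ has coordinates $(e_1,e_2,e')$, where $e(u)=e_1(u)$, $e(v)=e_1(u)+e_2(v)$ and $e'=e|Z'$.

Put $t=G(k)$ and $c=(t-1)/2$. For small $\delta>0$, put
$$\tau=t-2\delta,\qquad\rho_2=\frac1{\tau(1+\delta)},\qquad\rho_1=\delta\rho_2,$$
so that $\rho_1+\rho_2=1/\tau$. Associate with $F$ the function $P\in C(J)$ with coordinates $(\tau f,P_1,P_2)$ and the function $e\in C_0(E)$ with coordinates $(e_1,e_2,cg')$, where
$$P_1=g_1+(t-1-\delta)z_1,\qquad P_2=\delta g_2+\tfrac t2z_2,\qquad g_i=\rho_iP_i+\frac{1-\rho_1}{c}\,e_i\quad(i=1,2).\tag{15}$$
The map $F\mapsto(P,e)$ is a linear bijection onto $C(J)\times C_0(E)$. Solving (15) for $e_i$ gives $e_i=c(g_i-\sigma_iz_i)$, where $\sigma_i>0$, $\sigma_1\to0$ and $\sigma_2\to\frac12$ as $\delta\to0$.

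Suppose $\|F\|\le1$. We have $|P|\le\tau$ on $M$, and
$$\begin{aligned}
P(\tilde u)&=F(u)+(t-1-\delta)F(\tilde u)-\delta F(x),\\
P(\tilde v)&=(\tau-\tfrac t2)F(x)+\tfrac t2F(\tilde v)+\delta g_2(v),\\
e(u)/c&=F(u)-\sigma_1F(\tilde u)-(1-\sigma_1)F(x),\\
e(v)/c&=F(v)-\sigma_1F(\tilde u)-\sigma_2F(\tilde v)-(1-\sigma_1-\sigma_2)F(x).
\end{aligned}$$
Also $|e|\le2c$ on $Z'$. Hence, for small $\delta$,
$$\|P\|\le t,\qquad\|e\|\le2c.\tag{16}$$

Conversely, suppose $\|P\|\le1$ and $\|e\|\le1$. Then $|F|\le1/\tau$ on $M$, and (15) gives
$$F(u)=\rho_1P(\tilde u)+\rho_2P(x)+\frac{1-\rho_1}c\,e(u),\qquad F(v)=\rho_1P(\tilde u)+\rho_2P(\tilde v)+\frac{1-\rho_1}c\,e(v).$$
Each of the $k-2$ further layers adds at most $1/c$. Since $1/t+(k-1)/c=1$, we have on $X$
$$|F|\le\frac1\tau+\frac{k-1-\rho_1}c=1-\Big(\frac2{t(t-1)}-\frac2{t^2}\Big)\delta+O(\delta^2).$$
At the remaining points, (15) gives
$$F(\tilde u)=\frac{P(x)}t+\frac{P(\tilde u)-P(x)-e(u)/c}{t-1}+O(\delta),\qquad F(\tilde v)=\frac{2P(\tilde v)-P(x)}t+O(\delta).$$
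Now $(t-1)^2=2(k-1)t$ and $t>3$. Therefore
$$|F(\tilde u)|\le\frac{2t}{(t-1)^2}-\frac1t+O(\delta)=\frac1{k-1}-\frac1t+O(\delta),\qquad|F(\tilde v)|\le\frac3t+O(\delta).$$
For small $\delta$, all three bounds are less than $1$. So we may fix $\delta$ and $0<\nu<1$ such that (16) holds whenever $\|F\|\le1$, and
$$\|F\|\le\nu\max(\|P\|,\|e\|)\qquad\text{for all }F.\tag{17}$$

For $h\in C(E^+)$, define
$$S(F,h)=(\nu P,\ h+\nu e,\ h-\nu e).$$
This is an isomorphism of $C(K_0\sqcup E^+)$ onto $C(J\sqcup(E\sqcup E)^+)$. By (17), $\|S^{-1}\|\le1$. By (16), $\|S\|\le\max(\nu t,1+2\nu c)<t$.

Finally, add $p-1$ copies of $\Omega_a$ to both spaces if $\eta+r<a$, and $p-q-1$ copies if $\eta+r=a$. The resulting spaces have types $(b,q)$ and $(a,p)$, so $d(C(K),C(L))<G(k)$. ∎

Corollary 1.5 now follows from Theorem 1.3 and from Proposition 1.4 with $\eta=\lceil m/2\rceil$.
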